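\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem*{restateA}{Theorem~\ref{th:alternative}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FN}{F_N}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short proof of the atoroidal subgroup alternative for $\Out(\FN)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

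\begin{abstract}
We give a short proof of the theorem of Clay and Uyanik that a subgroup of $\Out(\FN)$ without atoroidal elements virtually fixes a nontrivial conjugacy class. The proof uses no subgroup decomposition, no hyperbolic graphs and no geodesic currents. We show that if no nontrivial conjugacy class is periodic under infinitely many terms of a sequence in $\Out(\FN)$, then a product of high powers of two of its terms is atoroidal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be an orientable hyperbolic surface of finite type other than a pair of pants. A mapping class of $S$ is pseudo-Anosov exactly when it has no periodic isotopy class of essential simple closed curves. Ivanov extended this criterion to subgroups: a group of mapping classes with no finite orbit of curves has a pseudo-Anosov element~\cite{Iva}. This is an exchange of quantifiers, as one must rule out that every element has periodic curves of its own.

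For the outer automorphism group $\Out(\FN)$ of a free group of rank $N$, there are two natural substitutes for curves. Conjugacy classes of proper free factors lead to the fully irreducible elements. For these, Ivanov's theorem was established by Handel--Mosher~\cite{HM} for finitely generated subgroups and by Horbez~\cite{Hor} in general. Conjugacy classes of nontrivial elements lead to the \emph{atoroidal} outer automorphisms, those under which no such class is periodic. By Bestvina--Feighn~\cite{BF} and Brinkmann~\cite{Bri}, they are the ones with a hyperbolic mapping torus. The corresponding theorem is due to Clay and Uyanik~\cite[Theorem~A]{CU}, and our purpose is to give it a short proof.

\begin{alphathm}\label{th:alternative}
Let $N \geq 2$ and $\calH < \Out(\FN)$. If no finite index subgroup of $\calH$ fixes the conjugacy class of a nontrivial element of $\FN$, then $\calH$ contains an atoroidal element.
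\end{alphathm}

The proof in~\cite{CU} climbs a maximal invariant filtration by free factor systems. Multi-edge extensions are treated with the subgroup decomposition theory of Handel--Mosher~\cite{HM} and Guirardel--Horbez~\cite{GH}. Single-edge extensions require a generalization of the north-south dynamics on currents from~\cite{Uya}. The two cases are kept compatible by making one element act loxodromically on several hyperbolic graphs~\cite{CU18}. Guerch later extended Theorem~\ref{th:alternative} to polynomially growing conjugacy classes~\cite{Gue}; we do not reprove that extension.

None of these results is used here, and there is no induction over invariant free factors. The subgroup $\calH$ enters only through B.~H.~Neumann's covering lemma, which supplies a sequence in $\calH$ satisfying the hypothesis of the following statement. The integer $M$ depends only on $N$.

\begin{alphathm}\label{th:sequence}
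Let $\varphi_1,\varphi_2,\ldots$ be a sequence in $\Out(\FN)$ such that each nontrivial conjugacy class is periodic under only finitely many $\varphi_i$. Then there are $i<j$ such that $\varphi_i^{Mn}\varphi_j^{Mn}$ is atoroidal for all sufficiently large $n$.
\end{alphathm}

To each $\varphi$ we attach two laminations $Y^{\pm}(\varphi)$, made of the closure of its periodic classes and the minimal attracting laminations of $\varphi^{\pm1}$. Theorem~\ref{th:sequence} then rests on two observations. The first is an averaging argument: if an automorphism $\Phi$ does not shorten a cyclic word, then most subwords of length $k$ of the image are already seen in the $\Phi$--image of a word of length at most $2k+1$. This gives a ping-pong criterion that applies to arbitrary outer automorphisms. The second is that the periodic classes of $\varphi$ are carried by a graph of bounded complexity. If they are all long, then each of them contains one of boundedly many long words. In the limit these words give finitely many lines, and separating $Y^{\pm}(\varphi_i)$ from $Y^{\mp}(\varphi_j)$ reduces to keeping track of those lines.

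Several ideas are borrowed. Ping-pong with high powers of two elements goes back, in this context, to Ivanov, and the closest model for ours is~\cite[Proposition~5.2]{CU}. Passing to a subsequence along which finitely many laminations behave uniformly is also a step in~\cite[Lemma~5.1]{CU}. That a circuit looks mostly like an attracting lamination after forward or backward iteration is the theme of \cite{BFH97,Bri,LU,Uya}, and our averaging argument takes the place of the legality and goodness estimates of those papers. A graph carrying the fixed classes appears in~\cite{FH18}. The main results we quote are train track theory and the index inequality for a single outer automorphism, and the chain condition for fixed subgroups.

\medskip

\noindent{\bf Organization of paper.} Section~\ref{sec:background} states the quoted results. Section~\ref{sec:single} introduces the laminations $Y^\pm(\varphi)$ and relates them to the iterates of $\varphi$. The ping-pong criterion is in Section~\ref{sec:pingpong}. In Section~\ref{sec:separate} we verify it for two terms of a sequence, proving Theorem~\ref{th:sequence}, and in Section~\ref{sec:proof} we deduce Theorem~\ref{th:alternative}.

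\section{Laminations, train tracks and fixed subgroups}\label{sec:background}

This section sets up notation and records what we need from the literature. Throughout, $N\geq 2$, and a \emph{class} is the conjugacy class of a nontrivial element of $\FN$.

\subsection{Words, lines and laminations}\label{subsec:lines}

Fix a basis of $\FN$, and let $R_N$ be the corresponding rose. Elements of $\FN$ are reduced words, and $|u|$ is the length of $u$. A class $c$ is a cyclically reduced cyclic word, of length $\|c\|$. A \emph{line} is a reduced word indexed by $\ZZ$. The lines form a compact space under the product topology. Repeating a class $c$ gives a periodic line $c^\infty$, defined up to shift.

A \emph{lamination} is a closed, possibly empty, set of lines that is invariant under shift and inversion. A finite word $w$ \emph{occurs} in a word or line if $w$ or $w^{-1}$ is a subword of it. It occurs in a class $c$ if it occurs in $c^\infty$, and in a lamination if it occurs in one of its lines. A line belongs to a lamination as soon as all its finite subwords occur in that lamination.

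If $W$ is a set of finite words closed under inversion and passage to subwords, the lines with all finite subwords in $W$ form a lamination. By compactness, it is nonempty when $W$ is infinite. Every nonempty lamination contains a \emph{minimal} one, that is, a nonempty lamination with no proper nonempty sublamination. If a minimal lamination $\Lambda$ meets a lamination $Z$, then $\Lambda\subseteq Z$. A word that occurs in $\Lambda$ occurs in every line of $\Lambda$.

In a marked graph $G$, each line is realized by a bi-infinite reduced edge path. By bounded cancellation~\cite{Coo}, every finite subpath of this realization is forced by a finite subword of the line, and conversely. So laminations and the remarks above can be read in any marked graph.

\subsection{Train tracks and CTs}\label{subsec:CT}

By a \emph{path} we mean a finite reduced edge path. Let $f\from G\to G$ be a relative train track map~\cite{BH} with filtration $\emptyset=G_0\subset G_1\subset\cdots$ and strata $H_r$. The \emph{height} of a path $\sigma$ is the least $r$ with $\sigma\subseteq G_r$. We write $f_\#(\sigma)$ for the tightening of $f(\sigma)$ and call the paths $f^n_\#(\sigma)$, $n\geq0$, the \emph{iterates} of $\sigma$. A \emph{splitting} $\sigma=\sigma_1\cdot\ldots\cdot\sigma_s$ is a decomposition such that $f^n_\#(\sigma)$ is the concatenation of the $f^n_\#(\sigma_i)$ for all $n$. A \emph{Nielsen path} is a path with $f_\#(\sigma)=\sigma$; we also count trivial paths as Nielsen paths. We write EG and NEG for exponentially and non-exponentially growing strata.

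\begin{theorem}[Feighn--Handel {\cite[Theorem~4.28, Lemma~4.42]{FH}}]\label{th:CT}
There is an integer $M=M(N)\geq1$ such that, for every $\varphi\in\Out(\FN)$, the power $\varphi^M$ is forward rotationless and is represented by a relative train track map $f\from G\to G$, called a CT, with the following properties.
\begin{enumerate}
\item\label{CT:strata} Some vertex is fixed. Each stratum $H_r$ is an aperiodic EG stratum, a contractible zero stratum with $f(H_r)\subseteq G_{r-1}$, or a single NEG edge $E$. In the last case either $f(E)=E$, or $f(E)=E\cdot v$ for a nontrivial closed path $v\subseteq G_{r-1}$ \textup{(\cite[Definition~4.7, Lemmas~3.19 and~4.21]{FH})}.
\item\label{CT:period} A path fixed by a power of $f_\#$ is a Nielsen path \textup{(\cite[Lemma~4.13]{FH})}.
\item\label{CT:split} Every path has an iterate that splits into \emph{units}. A unit is an edge of an EG or NEG stratum, a path in a zero stratum, a Nielsen path, or an exceptional path \textup{(\cite[Lemma~4.25]{FH})}.
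\end{enumerate}
\end{theorem}

About exceptional paths we only need that each consists of a Nielsen path with one edge added at each end, and that their iterates are exceptional \cite[Definition~4.1]{FH}. By~\eqref{CT:period}, every path $\sigma$ satisfies the following dichotomy:
\begin{equation}\label{eq:dichotomy}
\text{either $f^n_\#(\sigma)$ is a Nielsen path for all large $n$, or } |f^n_\#(\sigma)|\to\infty .
\end{equation}

If $E$ is an edge of an EG stratum $H_r$, then $f^n_\#(E)$ splits into edges of $H_r$ and maximal subpaths in $G_{r-1}$ \cite[Lemma~5.8]{BH}. The image of an edge of $H_r$ begins and ends in $H_r$. Hence each of these maximal subpaths is an iterate of one of the finitely many maximal $G_{r-1}$--subpaths of the paths $f(E')$, where $E'\subseteq H_r$.

\subsection{Attracting laminations}\label{subsec:attracting}

Bestvina--Feighn--Handel associate to each $\varphi\in\Out(\FN)$ its \emph{attracting laminations}. The first item below expresses the existence of an attracting neighborhood of a generic leaf, which is part of their definition.

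\begin{theorem}[{\cite[Section~3.1]{BFH00}}]\label{th:attracting}
Let $\varphi\in\Out(\FN)$ and let $f\from G\to G$ be a CT for $\varphi^M$.
\begin{enumerate}
\item\label{att:nbhd} Each attracting lamination $\Lambda$ of $\varphi$ contains a nonperiodic line. Moreover, there are $q\geq1$ and a word $w_0$ occurring in $\Lambda$ with the following property. If $w$ occurs in $\Lambda$ and $n$ is a sufficiently large multiple of $q$, depending on $w$, then $w$ occurs in $\varphi^n c$ for every class $c$ in which $w_0$ occurs.
\item\label{att:tiles} The attracting laminations of $\varphi$ correspond bijectively to the EG strata of $f$. The lamination $\Lambda_r$ of $H_r$ lies in $G_r$ but not in $G_{r-1}$. A path that occurs in $\Lambda_r$ occurs in $f^j_\#(E)$ for every edge $E$ of $H_r$ and all large $j$.
\end{enumerate}
\end{theorem}

By~\eqref{att:tiles}, each EG stratum strictly enlarges the free factor system determined by the filtration. A chain of nonempty free factor systems has fewer than $2N$ terms, so $\varphi$ has fewer than $2N$ attracting laminations.

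\subsection{Fixed subgroups}\label{subsec:fixed}

For $\Phi\in\Aut(\FN)$, the fixed subgroup $\Fix\Phi$ is finitely generated~\cite{Coo}. A fixed point of $\Phi$ in $\partial\FN\setminus\partial\Fix\Phi$ is either attracting or repelling~\cite{GJLL}. Let $a(\Phi)$ be the number of $\Fix\Phi$--orbits of the attracting ones, and set
\[
\ind\Phi=\rk\Fix\Phi+\tfrac12a(\Phi)-1 .
\]
Two automorphisms are \emph{isogredient} if they are conjugate by an inner automorphism.

\begin{theorem}[Gaboriau--Jaeger--Levitt--Lustig \cite{GJLL}]\label{th:index}
If $\Phi_1,\ldots,\Phi_s$ are pairwise non-isogredient representatives of one outer automorphism, then $\sum_i\ind\Phi_i\leq N-1$.
\end{theorem}

\begin{theorem}[{\cite[Lemma~3.30(1)]{FH}}]\label{th:principal}
Every $\varphi$--periodic class has a representative that is fixed by a principal automorphism representing $\varphi^M$.
\end{theorem}

We use only one feature of the definition of a principal automorphism $\Phi$ \cite[Definition~3.1]{FH}: its set of non-repelling fixed points in $\partial\FN$ has at least two elements and is not the pair of endpoints of an axis. In particular, $a(\Phi)\geq1$ when $\Fix\Phi$ has rank one.

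\begin{theorem}[Martino--Ventura \cite{MV}; see also {\cite[Theorem~1.8]{GL}}]\label{th:chain}
For any sequence $\Phi_1,\Phi_2,\ldots$ in $\Aut(\FN)$, the subgroups $\Fix\Phi_1\cap\cdots\cap\Fix\Phi_r$ are constant for large $r$.
\end{theorem}

\section{Dynamics of a single outer automorphism}\label{sec:single}

In this section we define the laminations used for ping-pong and show that they account for every minimal lamination that can be produced by iteration.

\subsection{The laminations of an outer automorphism}

\begin{definition}\label{def:XY}
For $\varphi\in\Out(\FN)$, let $X(\varphi)$ be the smallest lamination that contains $c^\infty$ for every $\varphi$--periodic class $c$. Let $Y^{+}(\varphi)$ be the union of $X(\varphi)$ and those attracting laminations of $\varphi$ that are minimal. Set $Y^-(\varphi)=Y^+(\varphi^{-1})$.
\end{definition}

Note that $X(\varphi^{-1})=X(\varphi)$, and that $Y^\pm(\varphi)$ are laminations because the unions are finite.

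\begin{lemma}\label{lem:plusminus}
For every $\varphi\in\Out(\FN)$ we have $Y^+(\varphi)\cap Y^-(\varphi)=X(\varphi)$.
\end{lemma}

\begin{proof}
Distinct minimal laminations are disjoint, so it suffices to show that no lamination $\Lambda$ is attracting for both $\varphi$ and $\varphi^{-1}$. Otherwise let $w_0^+$ and $w_0^-$ be the two words from Theorem~\ref{th:attracting}\eqref{att:nbhd}, with a common value of $q$. Choose a class $c$ in which $w_0^+$ occurs, and let $w$ be any word occurring in $\Lambda$. For a large multiple $n$ of $q$, the word $w_0^-$ occurs in $\varphi^nc$, and therefore $w$ occurs in $\varphi^{-n}\varphi^nc=c$. Thus every line of $\Lambda$ is a shift of $c^\infty$ or its inverse, a contradiction.
\end{proof}

A \emph{branch} of a finite graph without vertices of valence zero or one is a maximal path whose interior vertices have valence two. A circle component counts as one branch, based at a chosen vertex.

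\begin{lemma}\label{lem:graph}
For every $\varphi\in\Out(\FN)$ there is a finite graph $\Gamma(\varphi)$, possibly empty or disconnected, with at most $6N$ branches and with an immersion to $R_N$ such that:
\begin{enumerate}
\item every line of $X(\varphi)$ lifts to $\Gamma(\varphi)$; and
\item for each vertex $x$, the subgroup $\pi_1(\Gamma(\varphi),x)<\FN$ is the fixed subgroup of a representative of $\varphi^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one automorphism $\Phi_i$ from each isogredience class of principal representatives of $\varphi^M$ with nontrivial fixed subgroup. We have $\rk\Fix\Phi_i\leq2\ind\Phi_i$: this is immediate in rank at least two, and follows from $a(\Phi_i)\geq1$ in rank one. By Theorem~\ref{th:index}, the ranks sum to at most $2N-2$.

Let $\Gamma(\varphi)$ be the disjoint union of the cores of the covers of $R_N$ associated to the subgroups $\Fix\Phi_i$. A core graph of rank $r$ has at most $3r$ branches, which gives the bound. By Theorem~\ref{th:principal}, every periodic class lifts to a circuit in $\Gamma(\varphi)$. As the lines that lift form a lamination, (1) follows. Finally, a conjugate of $\Fix\Phi_i$ is the fixed subgroup of an automorphism isogredient to $\Phi_i$, which gives (2).
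\end{proof}

\subsection{Limits of iterates}

For $\Phi\in\Aut(\FN)$, let $W(\Phi)$ be the set of words $w$ for which there is some $u\in\FN$ such that $w$ occurs in $\Phi^n(u)$ for infinitely many $n\geq 0$. Let $L(\Phi)$ be the lamination of lines whose finite subwords all lie in $W(\Phi)$.

\begin{proposition}\label{prop:limits}
For every $\varphi\in\Out(\FN)$ there is a representative $\Phi$ of $\varphi^M$ such that every minimal sublamination of $L(\Phi)$ is contained in $Y^+(\varphi)$.
\end{proposition}

\begin{proof}
Let $f\from G\to G$ be a CT for $\varphi^M$, and let $\Phi$ be the automorphism it induces at a fixed vertex. Suppose that $\Lambda\subseteq L(\Phi)$ is minimal and not contained in $Y^+(\varphi)$. By minimality, $\Lambda$ is disjoint from $X(\varphi)$ and contains no attracting lamination of $\varphi$.

Call a path in $G$ a \emph{leaf segment} if it occurs in $\Lambda$. Call a set of paths \emph{thin} if the leaf segments contained in its members have bounded length. Finite sets are thin, and so are finite unions of thin sets. So is any set of concatenations of boundedly many members of a thin set.

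\smallskip
\emph{Step 1: the set of Nielsen paths is thin.}
It suffices to treat the Nielsen paths from a fixed vertex $x$ to a fixed vertex $y$. The closed Nielsen paths at $x$ form the fixed subgroup of a representative of $\varphi^M$. The associated cover of $G$ has a finite core, whose circuits represent $\varphi$--periodic classes. Any two Nielsen paths from $x$ to $y$ differ by a closed one, so their lifts at the base point of the cover all end at the same vertex. These lifts therefore stay in the core, apart from initial and terminal subpaths of bounded length. If they contained arbitrarily long leaf segments, compactness would give a line of $\Lambda$ that lifts to the core. Such a line lies in $X(\varphi)$, a contradiction.

It follows that the set of exceptional paths is thin as well.

\smallskip
\emph{Step 2: the set of iterates of any path $\sigma$ is thin.}
We induct on the height $r$ of $\sigma$. By Theorem~\ref{th:CT}\eqref{CT:split}, we may assume that $\sigma$ is a unit. Step~1 covers Nielsen paths, including fixed edges, and exceptional paths. A path in a zero stratum has an image of lower height. The remaining case is that of a non-fixed edge $E$ in an NEG or EG stratum $H_r$.

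If $H_r$ is NEG, then
\[
f^n_\#(E)=E\cdot v\cdot f_\#(v)\cdot\ldots\cdot f^{n-1}_\#(v),
\]
and the iterates of $v$ form a thin set by induction. Apply~\eqref{eq:dichotomy} to $v$. If its iterates are eventually Nielsen paths, then $f^n_\#(E)$ is a path of bounded length followed by a Nielsen path, and Step~1 applies. Otherwise there is a $t_0$ such that $f^t_\#(v)$ is too long to be a leaf segment for all $t\geq t_0$. A leaf segment in $f^n_\#(E)$ then overlaps at most two of the factors with $t\geq t_0$, so it has bounded length.

If $H_r$ is EG, then some path occurring in $\Lambda_r$ is not a leaf segment, as $\Lambda_r\not\subseteq\Lambda$. By Theorem~\ref{th:attracting}\eqref{att:tiles}, there is a $j$ such that none of the \emph{tiles} $f^j_\#(E')$, with $E'$ an edge of $H_r$, is a leaf segment. For $n\geq j$, apply $f^j_\#$ to the splitting of $f^{n-j}_\#(E)$ described at the end of Section~\ref{subsec:CT}. This writes $f^n_\#(E)$ as a concatenation of tiles and of iterates of finitely many paths in $G_{r-1}$, with no two of the latter adjacent. These iterates form a thin set by induction. A leaf segment contains no whole tile, so it is covered by at most two tiles and one such iterate. Hence it has bounded length.

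\smallskip
\emph{Step 3: the contradiction.}
Only finitely many units are neither Nielsen nor exceptional. By Steps~1 and~2, a single constant $B$ bounds the length of the leaf segments in all Nielsen paths and in all iterates of all units. Choose a leaf segment $\alpha$ with $|\alpha|>3B$. Since $\Lambda\subseteq L(\Phi)$, bounded cancellation gives a closed path $\sigma$ such that $\alpha$ occurs in $f^n_\#(\sigma)$ for infinitely many $n$. Replacing $\sigma$ by an iterate, we may assume that it splits into units $\sigma_1,\ldots,\sigma_s$.

By~\eqref{eq:dichotomy}, for large $n$ each $f^n_\#(\sigma_i)$ is either a Nielsen path or longer than $\alpha$. A concatenation of Nielsen paths is a Nielsen path. Thus an occurrence of $\alpha$ in $f^n_\#(\sigma)$ is covered by at most two of the long factors and one Nielsen path between them. This gives $|\alpha|\leq3B$, a contradiction.
\end{proof}

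\section{Playing ping-pong with laminations}\label{sec:pingpong}

The set $W(\Phi)$ is defined by iterating one word at a time, whereas a periodic class of a product of high powers varies with the exponent. The next lemma supplies the uniformity needed to pass from one to the other.

\begin{lemma}\label{lem:windows}
Let $\Phi\in\Aut(\FN)$, let $k\geq1$, and let $c$ be a class with $\|c\|\leq\|\Phi c\|$. For more than half of the $\|\Phi c\|$ positions in the cyclic word $\Phi c$, the subword of $(\Phi c)^\infty$ of length $k$ starting at that position occurs in $\Phi(u)$ for some $u$ with $|u|\leq2k+1$.
\end{lemma}

\begin{proof}
Set $m=\|c\|$ and $n=\|\Phi c\|$, and let $g$ represent $c$. In the Cayley tree, let $(g_j)_{j\in\ZZ}$ be the consecutive vertices of the axis of $g$, so that $g_{j+m}=gg_j$. Identify the vertices of the axis of $\Phi(g)$ with $\ZZ$ so that $\Phi(g)$ acts by $t\mapsto t+n$. Let $p(j)\in\ZZ$ be the nearest point projection of $\Phi(g_j)$ to this axis. Then $p(j+m)=p(j)+n$, so
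\[
\tau(t)=\min\{j\in\ZZ\mid p(j)>t\}
\]
is well defined and nondecreasing, and $\tau(t+n)=\tau(t)+m$. The nonnegative integers $d(t)=\tau(t+k)-\tau(t)$ therefore satisfy
\[
\sum_{t=0}^{n-1}d(t)=km\leq kn .
\]
Hence $d(t)\leq2k$ for more than half of the $t\in\{0,\ldots,n-1\}$.

For such a $t$, put $i=\tau(t)-1$ and $j=\tau(t+k)$. Since $p(i)\leq t$ and $p(j)>t+k$, the geodesic from $\Phi(g_i)$ to $\Phi(g_j)$ contains the segment $[t,t+k]$ of the axis. This geodesic is labeled by $\Phi(u)$, where $u=g_i^{-1}g_j$ has length $d(t)+1\leq2k+1$.
\end{proof}

\begin{proposition}\label{prop:pingpong}
Suppose $\varphi,\psi\in\Out(\FN)$ satisfy
\[
Y^+(\varphi)\cap Y^-(\psi)=\emptyset\quad\text{and}\quad Y^-(\varphi)\cap Y^+(\psi)=\emptyset .
\]
Then $\varphi^{Mn}\psi^{Mn}$ is atoroidal for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $\Phi_\pm$ and $\Psi_\pm$ be the representatives of $\varphi^{\pm M}$ and $\psi^{\pm M}$ given by Proposition~\ref{prop:limits}. The lamination $L(\Phi_+)\cap L(\Psi_-)$ is empty, since a minimal sublamination would lie in $Y^+(\varphi)\cap Y^-(\psi)$. Hence $W(\Phi_+)\cap W(\Psi_-)$ is finite. Likewise $W(\Phi_-)\cap W(\Psi_+)$ is finite. Choose $k$ so that neither intersection contains a word of length $k$.

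There are finitely many pairs of words $(w,u)$ with $|w|=k$ and $|u|\leq2k+1$. So the following holds for all large $n$ and each $\Theta\in\{\Phi_\pm,\Psi_\pm\}$: a word of length $k$ that occurs in $\Theta^n(u)$ for some $u$ with $|u|\leq2k+1$ belongs to $W(\Theta)$.

Fix such an $n$, and suppose that $\theta=\varphi^{Mn}\psi^{Mn}$ has a periodic class $c$. Among the finitely many classes $\theta^ic$ and $\psi^{Mn}\theta^ic$, $i\in\ZZ$, let $h$ be a longest one. If $h=\theta^ic$, then $\varphi^{-Mn}h$ and $\psi^{Mn}h$ are also on this list. Thus $h$ is the image of a class of length at most $\|h\|$ under each of $\Phi_+^n$ and $\Psi_-^n$. By Lemma~\ref{lem:windows}, more than half of the positions in $h$ start a word of length $k$ in $W(\Phi_+)$, and more than half start one in $W(\Psi_-)$. Some position does both, contrary to the choice of $k$. If $h=\psi^{Mn}\theta^ic$, the same argument gives a word of length $k$ in $W(\Psi_+)\cap W(\Phi_-)$, again a contradiction.
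\end{proof}

\section{Separating laminations along a sequence}\label{sec:separate}

We now find two terms of the sequence in Theorem~\ref{th:sequence} to which Proposition~\ref{prop:pingpong} applies. The lamination $X(\varphi)$ can have uncountably many minimal sublaminations, but when all periodic classes are long it is detected by boundedly many long words.

\begin{lemma}\label{lem:words}
Suppose that every $\varphi$--periodic class has length at least $6Nk$. Then there is a set of at most $10N$ words of length $k$ such that, in each line of $Y^+(\varphi)\cup Y^-(\varphi)$, at least one of them occurs.
\end{lemma}

\begin{proof}
Take one word of length $k$ along each branch of $\Gamma(\varphi)$ of length at least $k$, and one word of length $k$ occurring in each minimal attracting lamination of $\varphi$ or $\varphi^{-1}$. This makes at most $6N+2N+2N$ words. The word chosen from a minimal lamination occurs in all its lines.

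A line of $X(\varphi)$ lifts to $\Gamma(\varphi)$, where it crosses every branch of some embedded circle. This circle represents a $\varphi$--periodic class by Lemma~\ref{lem:graph}, so its length is at least $6Nk$. It consists of at most $6N$ branches, so one of them has length at least $k$. The word chosen along that branch occurs in the line.
\end{proof}

\begin{lemma}\label{lem:commonline}
Let $\varphi_1,\varphi_2,\ldots$ be a sequence in $\Out(\FN)$. If some line lies in every $X(\varphi_i)$, then some class is periodic under every $\varphi_i$.
\end{lemma}

\begin{proof}
Lift the line to each $\Gamma(\varphi_i)$. Let $u_t$ be the word formed by its letters with indices $1,\ldots,t$, and let $x_i(t)$ be the vertex of $\Gamma(\varphi_i)$ at the end of the lift of $u_t$. By Lemma~\ref{lem:graph}, $\pi_1(\Gamma(\varphi_i),x_i(0))=\Fix\Phi_i$ for a representative $\Phi_i$ of $\varphi_i^M$. For each $r$, the tuple $(x_1(t),\ldots,x_r(t))$ takes the same value at two times $0\leq t<t'$. Then $u_{t'}u_t^{-1}$ is a nontrivial element of $\Fix\Phi_1\cap\cdots\cap\Fix\Phi_r$. By Theorem~\ref{th:chain}, some nontrivial element is fixed by every $\Phi_i$.
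\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sequence}]
The hypothesis passes to subsequences, and we take several without changing notation. Write $X_i=X(\varphi_i)$ and $Y_i^\pm=Y^\pm(\varphi_i)$.

There are finitely many classes of each length, so we may assume that every $\varphi_i$--periodic class has length at least $6N(2i+1)$. Lemma~\ref{lem:words} gives words $w_{i,1},\ldots,w_{i,10N}$ of length $2i+1$, one of which occurs in each line of $Y_i^+\cup Y_i^-$; we add arbitrary words if there are fewer than $10N$. Index their letters from $-i$ to $i$. Along a subsequence, for each $r$ the words $w_{i,r}$ converge letter by letter to a line $\ell_r$. The finite set $P=\{\ell_1,\ldots,\ell_{10N}\}$ has the following property.
\begin{equation}\label{eq:star}
\text{A lamination that meets $Y_j^+\cup Y_j^-$ for infinitely many $j$ contains a line of $P$.}
\end{equation}
Indeed, for some $r$ infinitely many of the words $w_{j,r}$ occur in that lamination, and hence so does every finite subword of $\ell_r$.

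By Lemma~\ref{lem:commonline} and the hypothesis, each line of $P$ lies in only finitely many $X_i$. Discarding finitely many terms, we may assume that $P\cap X_i=\emptyset$ for all $i$. Passing to one more subsequence, we may assume that the sets
\[
P^+=P\cap Y_i^+\quad\text{and}\quad P^-=P\cap Y_i^-
\]
do not depend on $i$. They are disjoint by Lemma~\ref{lem:plusminus}.

We claim that $Y_1^+\cap Y_j^-=\emptyset$ for all large $j$. The lamination $X_1$ contains no line of $P$, so by~\eqref{eq:star} it misses $Y_j^-$ for large $j$. Let $\Lambda$ be one of the finitely many minimal attracting laminations of $\varphi_1$, and suppose that it meets $Y_j^-$ for infinitely many $j$. By~\eqref{eq:star}, $\Lambda$ contains a line $\ell\in P$, and $\ell\in P^+$ because $\Lambda\subseteq Y_1^+$. But $\Lambda$ is minimal, so it is contained in any $Y_j^-$ that it meets. Hence $\ell\in P^-$ as well. This contradiction proves the claim.

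Exchanging the signs shows that $Y_1^-\cap Y_j^+=\emptyset$ for all large $j$. Proposition~\ref{prop:pingpong} now applies to $\varphi_1$ and $\varphi_j$.
\end{proof}

\section{Deducing the subgroup alternative}\label{sec:proof}

It remains to find a sequence in $\calH$ to which Theorem~\ref{th:sequence} applies. Let $\IA_N(\ZZ/6)$ be the finite index subgroup of $\Out(\FN)$ acting trivially on $H_1(\FN;\ZZ/6)$. Handel--Mosher proved the next lemma for the larger group $\IA_N(\ZZ/3)$ \cite[Part~II, Theorem~4.1]{HM}. With two primes available, a standard argument with finite $p$--groups suffices.

\begin{lemma}\label{lem:periodic}
If $\varphi\in\IA_N(\ZZ/6)$, then every $\varphi$--periodic class is fixed by $\varphi$.
\end{lemma}

\begin{proof}
Let $c$ be a class of period $q$, and let $p\in\{2,3\}$. Non-conjugate elements of a free group remain non-conjugate in some finite $p$--group quotient \cite[Proposition~I.4.8]{LS}. So there is a characteristic subgroup $K<\FN$ of $p$--power index such that the $q$ classes in the orbit of $c$ remain distinct in $Q=\FN/K$. A representative of $\varphi$ acts trivially on the Frattini quotient $Q/Q^p[Q,Q]$. By Burnside's theorem, the automorphism it induces on $Q$ has $p$--power order. Therefore $q$ is a power of $p$. As this holds for both primes, $q=1$.
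\end{proof}

\begin{restateA}
Let $N \geq 2$ and $\calH < \Out(\FN)$. If no finite index subgroup of $\calH$ fixes the conjugacy class of a nontrivial element of $\FN$, then $\calH$ contains an atoroidal element.
\end{restateA}

\begin{proof}
Set $\calH_0=\calH\cap\IA_N(\ZZ/6)$. By assumption, the stabilizer in $\calH_0$ of every class has infinite index. By B.~H.~Neumann's lemma, a group is never the union of finitely many subgroups of infinite index~\cite{Neu}. So for each $i$ there is an element $\varphi_i\in\calH_0$ that fixes no class of length at most $i$. By Lemma~\ref{lem:periodic}, no such class is $\varphi_i$--periodic. Theorem~\ref{th:sequence} now provides $i$, $j$ and $n$ for which $\varphi_i^{Mn}\varphi_j^{Mn}\in\calH$ is atoroidal.
\end{proof}

\end{document}
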